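\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\one}{\mathbf 1}
\newcommand{\bip}{\mathrm{bip}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\avd}{\overline d}
\newcommand{\navd}{\widetilde d}

\begin{document}
\title{\bf\Large The exact ratio of local to global average degree\\ in bipartite and triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_{\bip}(n)$ be the largest ratio of the minimum local average degree to the global average degree in an $n$-vertex bipartite graph with no isolated vertex. Hou and Zhao proved that $F_{\bip}(n)=\frac14\sqrt n+\frac38+o(1)$. We show that
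\[
F_{\bip}(n)=\tfrac14\sqrt n+\tfrac38-\Phi(4\sqrt n)\,n^{-1/6}+o(n^{-1/6}),
\]
where $\Phi$ is an explicit continuous function of period $1$ that vanishes only at the integers. For all large $n$ we also determine $F_{\bip}(n)$ exactly, as a maximum over four integer parameters. Both results remain true for triangle-free graphs, where every large extremal graph turns out to be bipartite.

The proofs use a stability theorem with linear error terms, which reduces the problem to finding lattice points near a surface in $\mathbb R^4$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and have no isolated vertices. We write $N_G(v)$ for the neighborhood of a vertex $v$ and $d(v)$ for its degree. For a graph $G$ with $n$ vertices and $m$ edges, put
\[
\avd(G)=\frac{2m}{n},\qquad
\navd_G(v)=\frac1{d(v)}\sum_{u\in N_G(v)}d(u),\qquad
q(G)=\min_{v\in V(G)}\navd_G(v).
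\]
The first two quantities are the \emph{global} and the \emph{local average degree}. Their comparison goes back to the groupies of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Bertram, Erd\H{o}s, Hor\'ak, \v{S}ir\'a\v{n}, and Tuza~\cite{BEHST} showed that the maximum of $q(G)/\avd(G)$ over all $n$-vertex graphs is $\frac14\sqrt{2n}+O(1)$. Bipartite graphs and trees were then studied by Poljak, Szab\'o, and Tuza~\cite{PST}.

Let $F_{\bip}(n)$ and $F_{\tf}(n)$ denote the maximum of $q(G)/\avd(G)$ over the bipartite and the triangle-free graphs of order $n$, respectively. Tuza~\cite[Problem~17]{Tuza} asked whether $F_{\bip}(n)=\frac14\sqrt n+O(1)$. Hou and Zhao~\cite{HZ} recently answered this by proving
\begin{equation}\label{eq:HZ}
F_{\bip}(n)=\frac14\sqrt n+\frac38+o(1).
\end{equation}
To our knowledge this is the best previous result. Its lower bound comes with no rate of convergence, and its proof does not identify the extremal graphs. This leaves the following problem.

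\begin{problem}
Find the true size of the error term in \eqref{eq:HZ}. What is the exact value of $F_{\bip}(n)$?
\end{problem}

We answer both parts for large $n$. For real $\theta$ with fractional part $\{\theta\}$, define
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(\theta)&=\min\bigl\{\tau+\sigma^2:\ \tau\ge0,\ \sigma\in\mathbb R,\ 4\tau\sigma+\tfrac43\tau^3=\theta\bigr\},\\
\Phi(\theta)&=\tfrac18\min\bigl\{\psi(\{\theta\}),\ \psi(\{\theta\}-1)\bigr\}.
\end{aligned}
\end{equation}
In closed form (see Section~\ref{sec:upper}),
\begin{equation}\label{eq:closed}
\psi(\theta)=\frac{18-3\theta+\varrho}{16}\left(\frac{3(\theta-6+\varrho)}{16}\right)^{1/3},
\qquad \varrho=\sqrt{9\theta^2-12\theta+36}.
\end{equation}

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
F_{\bip}(n)=\frac14\sqrt n+\frac38-\Phi(4\sqrt n)\,n^{-1/6}+o(n^{-1/6}),
\]
and the same expansion holds for $F_{\tf}(n)$.
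\end{theorem}

Since $4\sqrt n$ is equidistributed modulo $1$, the limit points of $n^{1/6}\bigl(\frac14\sqrt n+\frac38-F_{\bip}(n)\bigr)$ fill the interval $[0,\max\Phi]$, where $\max\Phi\approx0.0587$. In particular, the error in \eqref{eq:HZ} is $O(n^{-1/6})$, and the exponent is optimal.

To state the exact result, call a quadruple of integers $(a,b,S,T)$ \emph{admissible} for $n$ if
\[
a\ge2,\qquad b\ge1,\qquad T\ge ab,\qquad
0\le \nu\le\tfrac12(S-ab),
\]
where $\nu=a+b+S+T-2ab-n$. There are finitely many such quadruples. Put
\[
Q(a,b,S,T)=\min\left\{\Bigl\lfloor\frac Sa\Bigr\rfloor,\ \Bigl\lfloor\frac Tb\Bigr\rfloor,\ 1+\frac{S-a}{\lceil T/b\rceil},\ 1+\frac{T-b}{\lceil S/a\rceil}\right\}.
\]

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$,
\[
F_{\bip}(n)=F_{\tf}(n)=\max_{(a,b,S,T)\text{ admissible}}\ \frac{n\,Q(a,b,S,T)}{2(S+T-ab)}.
\]
Moreover, every triangle-free graph attaining this value is bipartite. Its vertex set splits into an independent set and a set inducing $K_{a,b}$, where $a=(2+o(1))\sqrt n$ and $b=(\frac12+o(1))\sqrt n$.
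\end{theorem}

We take two ideas from Hou and Zhao~\cite{HZ}: the vertex and edge weights of their spectral argument, and the use of an unbalanced complete bipartite core with leaves on both sides. We rewrite their argument as a sum of squares and keep the terms that it discards. To cover triangle-free graphs, we combine this with a weighted form of F\"uredi's proof of stability~\cite{Furedi}. This step is related to weighted and stability versions of Nosal's theorem; see~\cite{LLN,LLZ,LN}. The resulting structure is precise enough to attach to every nearly extremal graph a lattice point close to an explicit surface. One integer linear form is almost constant on this surface, and its integrality produces the term $\Phi(4\sqrt n)$.

Section~\ref{sec:stability} proves the stability theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds in Theorem~\ref{thm:main}, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. Throughout, $N=\sqrt n$ and $\delta=N^{-1/3}=n^{-1/6}$.

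\section{Stability via a sum of squares}\label{sec:stability}

In this section $G=(V,E)$ is a triangle-free graph with $n$ vertices, $m$ edges and $q=q(G)>2$. Put
\[
p=q-1,\qquad w(v)=d(v)-1,\qquad f(v)=d(v)w(v),\qquad
s(v)=\sum_{u\in N_G(v)}w(u)-p\,d(v).
\]
We extend $w$ and $f$ additively to sets of vertices. By the definition of $q$ we have $s(v)\ge0$. Hence $f(V)=\sum_v w(N_G(v))\ge2pm$. Define
\[
\lambda=\frac{2p}{f(V)}\le\frac1m,\qquad z_{uv}=\lambda\,d(u)d(v),\qquad
\Xi=\lambda\sum_{v\in V}w(v)s(v).
\]
If $v$ is a leaf with neighbor $v'$, then $d(v')\ge q$, and we set $\ell(v)=1/q-1/d(v')\ge0$. For every other vertex we set $\ell(v)=1/q$. Let $\Lambda=\sum_v\ell(v)$.

Call a pair of non-leaves \emph{relevant} unless both have degree $2$. For a partition $V=X\cup Y$, let
\[
R(X,Y)=\sum_{\substack{x\in X,\ y\in Y\\ xy\text{ relevant}}}(\one_{xy\in E}-z_{xy})^2
+\#\{\text{relevant edges inside $X$ or inside $Y$}\}.
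\]
Up to the additive constant, the next inequality refines the edge bound in~\cite[Section~2]{HZ}.

\begin{proposition}\label{prop:sos}
There is a partition $V=X\cup Y$ such that
\[
m\ge n+p^2-2-\frac nq+\Lambda+\Xi+\frac{R(X,Y)}{15}.
\]
\end{proposition}

\begin{proof}
Let $Y$ be a neighborhood $N_G(v)$ with $f(Y)$ as large as possible, and let $X=V\setminus Y$. As $G$ is triangle-free, $Y$ is independent. Let $E_X$ be the set of edges inside $X$, and let $\overline E$ be the set of non-adjacent pairs between $X$ and $Y$. For a set $\mathcal F$ of pairs, write $f(\mathcal F)=\sum_{uv\in\mathcal F}f(u)f(v)$. By the choice of $Y$,
\[
2f(E_X)+f(X)f(Y)-f(\overline E)=\sum_{x\in X}f(x)f(N_G(x))\le f(X)f(Y).
\]
Thus $2f(E_X)\le f(\overline E)$. Since $f(E)=f(X)f(Y)-f(\overline E)+f(E_X)$, it follows that
\begin{equation}\label{eq:mantel}
f(E)+\tfrac13f(\overline E\cup E_X)\le f(X)f(Y)\le\tfrac14f(V)^2=p^2/\lambda^2.
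\end{equation}

Put $\omega_{uv}=w(u)w(v)/(d(u)d(v))$. Then $\omega_{uv}z_{uv}^2=\lambda^2f(u)f(v)$, and
\[
2\sum_{uv\in E}\omega_{uv}z_{uv}=\lambda\sum_v w(v)\bigl(p\,d(v)+s(v)\bigr)=2p^2+\Xi.
\]
Expanding the square and using \eqref{eq:mantel}, we get
\begin{equation}\label{eq:square}
\sum_{uv\in E}\omega_{uv}(1-z_{uv})^2+\frac13\sum_{uv\in\overline E\cup E_X}\omega_{uv}z_{uv}^2
\le\sum_{uv\in E}\omega_{uv}-p^2-\Xi.
\end{equation}
Let $E_2$ be the set of edges joining two non-leaves. The sum of $1/(d(u)d(v))$ over the remaining edges is $n/q-\Lambda$. Therefore
\[
\sum_{uv\in E}\omega_{uv}=m-n+\frac nq-\Lambda+\sum_{uv\in E_2}\frac1{d(u)d(v)}.
\]
For $uv\in E_2$, the inequality $(1-z)^2\ge1-2z$ gives
\[
\omega_{uv}(1-z_{uv})^2\ge\Bigl(1-\frac1{d(u)}-\frac1{d(v)}\Bigr)(1-z_{uv})^2+\frac1{d(u)d(v)}-2\lambda.
\]
Substitute both into \eqref{eq:square} and use $\lambda m\le1$. This shows that $m-n+n/q-p^2+2-\Lambda-\Xi$ is at least
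\[
\sum_{uv\in E_2}\Bigl(1-\frac1{d(u)}-\frac1{d(v)}\Bigr)(1-z_{uv})^2+\frac13\sum_{uv\in\overline E\cup E_X}\omega_{uv}z_{uv}^2 .
\]
Every term here is non-negative. A relevant pair has $1-1/d(u)-1/d(v)\ge\frac16$ and $\omega_{uv}\ge\frac13$. Hence a relevant pair $xy$ between $X$ and $Y$ contributes at least $\frac19(\one_{xy\in E}-z_{xy})^2$. A relevant edge $uv\in E_X$ contributes at least $\frac16(1-z_{uv})^2+\frac19z_{uv}^2\ge\frac1{15}$.
\end{proof}

Suppose that leaves are attached to $K_{a,b}$ so that the vertices on its two sides have degrees $\alpha$ and $\beta$. This graph has order $n$, and all its core vertices have local average degree $p+1$, exactly when the polynomials
\begin{equation}\label{eq:P}
P_1=a(\alpha-1)-p\beta,\qquad P_2=b(\beta-1)-p\alpha,\qquad P_3=a+b+a\alpha+b\beta-2ab-n
\end{equation}
vanish. We show that every nearly extremal graph is close to such a graph.

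\begin{theorem}\label{thm:stability}
Let $n$ be large, let $1\le K\le N^{3/4}$, and suppose that
\begin{equation}\label{eq:near}
\frac{q}{\avd(G)}\ge\frac N4+\frac38-\frac K{8N}.
\end{equation}
Then there are a partition $V=A\cup B\cup C$, with $A$ and $B$ independent sets of sizes $a$ and $b$, and integers $\alpha,\beta$ with the following properties. For $v\in A\cup B$, we write $k(v)$ for the number of non-neighbors of $v$ in the other one of the sets $A,B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(a,b,\alpha,\beta)/N=(2,\frac12,1,2)+o(1)$, and $P_1,P_2,P_3=O(K)$.
\item The number $k$ of non-adjacent pairs in $A\times B$ is $O(K)$. Also $w(C)=O(K)$, and every vertex of $C$ has a neighbor in $A\cup B$.
\item We have $q\le d(x)\le\alpha-\frac32k(x)$ for $x\in A$, and $d(y)\le\beta-k(y)$ for $y\in B$. Moreover,
\[
\sum_{x\in A}(\alpha-d(x))+\sum_{y\in B}(\beta-d(y))=O(K).
\]
\item All but $O(K)$ vertices of $A$ are adjacent precisely to $B$ and to $\alpha-b$ leaves. All but $O(K)$ vertices of $B$ are adjacent precisely to $A$ and to $\beta-a$ leaves.
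\item With $t=\alpha-q\ge0$, we have $\beta-a=(2+o(1))t+o(1)$ and
\[
\tfrac52+\bigl(\tfrac32-o(1)\bigr)t-o(1)\le\Lambda\le K-(p-N)^2+O(\sqrt K).
\]
\end{enumerate}
All error terms are uniform in $G$ and $K$.
\end{theorem}

\begin{proof}
Take $X,Y$ from Proposition~\ref{prop:sos} and write $R=R(X,Y)$. By \eqref{eq:near} and $\avd(G)\ge1$, we have $q\ge N/4$ and $m\le2qN$. Proposition~\ref{prop:sos} can be written as
\begin{equation}\label{eq:mlow}
m\ge2qN-3q+(q-N)^2+\Bigl(q-\frac{N^2}q\Bigr)-1+\Lambda+\Xi+\frac R{15}.
\end{equation}
It follows that $(q-N)^2\le2q+4N+1$. Hence $q=N+O(\sqrt N)$ and $m=(2+o(1))N^2$. Now \eqref{eq:near} gives $m\le2qN-3q+Kq/N+O(1)$. Comparing this with \eqref{eq:mlow}, we obtain
\[
(q-N)^2+\Lambda+\Xi+R/15\le K+O(|q-N|+1).
\]
Thus $q-N=O(\sqrt K)$ and
\begin{equation}\label{eq:budget}
(p-N)^2+\Lambda+\Xi+R/15\le K+O(\sqrt K).
\end{equation}

\begin{claim}\label{clm:core}
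We have $\lambda=\Theta(N^{-2})$. After possibly exchanging $X$ and $Y$, there are sets $A\subseteq X$ and $B\subseteq Y$ of size $\Theta(N)$ such that $z_{xy}=1+o(1)$ on $A\times B$, and the degrees are $(1+o(1))N$ on $A$, $\Theta(N)$ on $B$, and $o(N)$ elsewhere.
\end{claim}

\begin{proof}
Put $\eta=N^{-1/8}$. We have $\ell(v)\ge\eta/(2q)$ unless $v$ is a leaf whose neighbor has degree at most $(1+\eta)q$. Since $\Lambda=O(K)$, all but $O(KN/\eta)=o(n)$ vertices are such leaves. Hence at least $(1-o(1))N$ vertices have degree in $[q,(1+\eta)q]$. By symmetry, we may assume that $X$ contains a set $A_0$ of at least $N/3$ of them.

Put $\Delta=1/(\lambda N)$, and let $y\in Y$ be a non-leaf. For $x\in A_0$ we have $z_{xy}=(1+o(1))d(y)/\Delta$. Since $R=o(N)$, some $x\in A_0$ satisfies $\one_{xy\in E}-z_{xy}=o(1)$. So $d(y)$ is either $o(\Delta)$ or $(1+o(1))\Delta$, uniformly in $y$. Let $B$ be the set of non-leaves of $Y$ of the second kind.

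Each edge from $A_0$ to a non-leaf outside $B$ contributes at least $1-o(1)$ to $R$. Hence some vertex of $A_0$ has all its non-leaf neighbors in $B$, which gives
\begin{equation}\label{eq:wB}
w(B)\ge pq=(1-o(1))N^2.
\end{equation}
Each non-adjacent pair in $A_0\times B$ also contributes at least $1-o(1)$ to $R$. So every $y\in B$ has $d(y)\ge N/4$, and $\Delta=\Omega(N)$.

Only $O(N)$ vertices have degree at least $N/2$. An edge from $B$ to a non-leaf of smaller degree contributes at least $\frac15$ to $R$. Thus every $y\in B$ has $O(N)$ non-leaf neighbors. If $\Delta\ge3N$, then only $o(n)$ leaves are attached to $B$, so by \eqref{eq:wB} some $y\in B$ has at least $d(y)/2$ non-leaf neighbors. Hence $\Delta=O(N)$ in all cases. This gives $\lambda=\Theta(N^{-2})$, and \eqref{eq:wB} together with $w(B)\le2m$ gives $|B|=\Theta(N)$.

Finally, let $x\in X$ be a non-leaf. For $y\in B$ we have $z_{xy}=(1+o(1))d(x)/N$, and some $y\in B$ satisfies $\one_{xy\in E}-z_{xy}=o(1)$. So $d(x)$ is either $o(N)$ or $(1+o(1))N$. Let $A$ be the set of vertices of the second kind. Then $A\supseteq A_0$ and $|A|=O(N)$.
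\end{proof}

Let $C=V\setminus(A\cup B)$. By the claim, $z_{xy}=o(1)$ for all pairs in $X\times Y$ outside $A\times B$. Since $R=O(K)$, we get $k=O(K)$, and only $O(K)$ relevant edges fail to join $A$ to $B$. Any two vertices of $A$ have a common neighbor in $B$, and vice versa, so $A$ and $B$ are independent.

Every vertex has a neighbor of degree at least $q$, and such a neighbor lies in $A\cup B$. In particular, no leaf is attached to $C$. A non-leaf $v\in C$ is therefore incident with at least $w(v)$ relevant edges. Hence $w(C)=O(K)$, which proves (ii). It also follows that the number $e(C)$ of edges inside $C$ is $O(K)$.

By (ii), all but $O(K)$ vertices of $A$ have exactly $B$ as their set of non-leaf neighbors. Since $\Xi=O(K)$ and $\lambda=\Theta(N^{-2})$, we have $\sum_{v\in A\cup B}s(v)=O(KN)$. So one such vertex $x_0\in A$ has $s(x_0)=O(K)$. Put $\alpha=d(x_0)$, and define $\beta$ from $B$ in the same way. Then
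\begin{equation}\label{eq:wAB}
w(B)=p\alpha+O(K),\qquad w(A)=p\beta+O(K).
\end{equation}
As $w(C)=O(K)$, the definition of $s$ gives, for $x\in A$ and $y\in B$,
\begin{equation}\label{eq:deg}
\begin{aligned}
p\,(\alpha-d(x))&=s(x)+w\bigl(B\setminus N_G(x)\bigr)+O(K),\\
p\,(\beta-d(y))&=s(y)+w\bigl(A\setminus N_G(y)\bigr)+O(K).
\end{aligned}
\end{equation}
Since $K=o(p)$ and degrees are integers, $d(x)\le\alpha$ and $d(y)\le\beta$. The right-hand sides of \eqref{eq:deg} sum to $O(KN)$ over $A\cup B$. This proves the displayed estimate in (iii), and hence (iv).

That estimate and \eqref{eq:wAB} give $P_1,P_2=O(K)$. Counting edges and vertices, we find
\[
m=a\alpha+b\beta-ab+O(K),\qquad |C|=a\alpha+b\beta-2ab+O(K).
\]
The second formula says that $P_3=O(K)$. From $\alpha\sim N$ and $P_1,P_2=O(K)$ we get $b\beta\sim N^2$ and $ab\sim N^2$. Then $m\sim2N^2$ forces $a\sim2N$, and (i) follows.

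A vertex $x\in A$ has degree $(1+o(1))N$ and at most $b+O(K)$ non-leaf neighbors. So it is adjacent to a leaf, and $d(x)\ge q$. Thus $w\ge p$ on $A$, while $w=(2+o(1))p$ on $B$. Inserting this in \eqref{eq:deg} and using integrality again completes (iii).

Finally, $P_1=at-p(\beta-a)$, which gives the formula for $\beta-a$. By (iv),
\[
\Lambda\ge\frac{a+b}q+(a-O(K))(\alpha-b)\frac t{q\alpha}+(b-O(K))(\beta-a)\Bigl(\frac1q-\frac1\beta\Bigr).
\]
The three terms are $\frac52+o(1)$, $(1+o(1))t$ and $(\frac14+o(1))(\beta-a)$. Together with \eqref{eq:budget}, this proves (v).
\end{proof}

\section{The upper bound via an arithmetic obstruction}\label{sec:upper}

This section proves the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
We have $F_{\tf}(n)\le\frac N4+\frac38-\Phi(4N)\delta+o(\delta)$.
\end{theorem}

We first record the properties of $\psi$ and $\Phi$ that we use. For $\theta\ne0$, eliminating $\sigma$ in \eqref{eq:psi} leaves the convex function
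\[
\Bigl(1-\frac\theta6\Bigr)\tau+\frac{\theta^2}{16\tau^2}+\frac{\tau^4}9\qquad(\tau>0).
\]
Its minimum occurs where $32\tau^6+12(6-\theta)\tau^3=9\theta^2$, that is, at $\tau^3=\frac3{16}(\theta-6+\varrho)$. This yields \eqref{eq:closed}, which also holds at $\theta=0$. Hence $\psi$ is continuous and vanishes only at $0$. For $c\ge0$, the set $\{\tau\ge0,\ \tau+\sigma^2\le c\}$ is connected and contains the origin, so $\{\theta:\psi(\theta)\le c\}$ is an interval containing $0$. Therefore
\[
8\Phi(\theta)=\min_{i\in\mathbb Z}\psi(\theta+i),
\]
and $\Phi$ is continuous and $1$-periodic.

Next we parametrize the approximate zeros of \eqref{eq:P}. For real $p,r>0$, put $W_0=n/p+2p$ and $\gamma=p(1+r)/W_0$. Let $M(p,r)\in\mathbb R^4$ be the point with coordinates
\begin{equation}\label{eq:M}
a=r(p+\gamma),\qquad b=\frac pr+\frac\gamma{r^2},\qquad
\alpha=\frac{W_0+2\gamma(1+1/r)-2(r+1/r)}{1+r},\qquad \beta=r\alpha.
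\end{equation}

\begin{proposition}\label{prop:surface}
Let $1\le K\le N$, let $a,b,\alpha,\beta,p$ be positive reals of order $\Theta(N)$, and put $r=\beta/\alpha$. Then $P_1,P_2,P_3=O(K)$ if and only if $(a,b,\alpha,\beta)=M(p,r)+O(K/N)$.
\end{proposition}

\begin{proof}
Put $\gamma'=p/\alpha$. Dividing by $\alpha-1$ and $\beta-1$ shows that $P_1,P_2=O(K)$ is equivalent to
\[
a=r(p+\gamma')+O(K/N),\qquad b=p/r+\gamma'/r^2+O(K/N).
\]
When these hold, $ab=p^2+p\gamma'(1+1/r)+O(K)$ and $a+b=p(r+1/r)+O(1)$. Since
\[
P_3-P_1-P_2=p(\alpha+\beta)+2(a+b)-2ab-n,
\]
the condition $P_3=O(K)$ is then equivalent to
\[
(1+r)\alpha=W_0+2\gamma'(1+1/r)-2(r+1/r)+O(K/N).
\]
This last formula, whether stated with $\gamma'$ or with $\gamma$, implies $(1+r)\alpha=W_0+O(1)$ and hence $\gamma'=\gamma+O(1/N)$. So $\gamma$ and $\gamma'$ may be interchanged throughout.
\end{proof}

We use the local coordinates
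\begin{equation}\label{eq:local}
p=N(1+\sigma\delta^2),\qquad r=2-2\tau\delta,
\end{equation}
with $\tau,\sigma$ bounded. As $1/N=\delta^3$, the coordinates of $M(p,r)/N$ are fixed rational functions of $(\tau,\sigma,\delta)$ with no pole at $\delta=0$. Expanding them gives
\begin{equation}\label{eq:expand}
\begin{aligned}
a/N&=2-2\tau\delta+2\sigma\delta^2+(2-2\tau\sigma)\delta^3+O(\delta^4),\\
b/N&=\tfrac12+\tfrac12\tau\delta+\tfrac12(\tau^2+\sigma)\delta^2+\bigl(\tfrac14+\tfrac12\tau^3+\tfrac12\tau\sigma\bigr)\delta^3+O(\delta^4),\\
\alpha/N&=1+\tfrac23\tau\delta+\bigl(\tfrac49\tau^2+\tfrac13\sigma\bigr)\delta^2+\bigl(\tfrac8{27}\tau^3+\tfrac29\tau\sigma-\tfrac23\bigr)\delta^3+O(\delta^4),\\
(\alpha+\beta)/N&=3+\sigma\delta^2-2\delta^3+O(\delta^4).
\end{aligned}
\end{equation}
In the integer linear form $I=a-8b+8\alpha-\beta$, the terms in $\delta$ and $\delta^2$ cancel. At $M(p,r)$ we obtain
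\begin{equation}\label{eq:I}
I=4N-4-\bigl(4\tau\sigma+\tfrac43\tau^3\bigr)+O(\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be a triangle-free graph of order $n$, and write $q(G)/\avd(G)=\frac N4+\frac38-c\delta$. We must show that $c\ge\Phi(4N)-o(1)$, so we may assume $c\le\max\Phi$. Apply Theorem~\ref{thm:stability} with $K=\max\{1,8c\delta^{-2}\}=O(\delta^{-2})$. If $K=1$, then $q=N+O(1)$, and \eqref{eq:mlow} gives $m\ge2qN-3q-O(1)$, whence $c\ge-O(\delta^2)$. So in all cases
\[
K\delta^2=8c+o(1).
\]

Put $r=\beta/\alpha$ and define $\tau,\sigma$ by \eqref{eq:local}. By Theorem~\ref{thm:stability}(v), $\sigma=O(1)$ and $t=O(\delta^{-2})$. By Proposition~\ref{prop:surface}, the integer point $(a,b,\alpha,\beta)$ equals $M(p,r)+O(\delta)$. In particular $(1+r)\alpha=3N+O(\delta^{-1})$. Since $\alpha=q+t=N+O(\delta^{-2})$, it follows that $\tau=O(1)$.

Now \eqref{eq:expand} gives $t=\frac23\tau\delta^{-2}+O(\delta^{-1})$. As $t\ge0$, the number $\tau_+=\max\{\tau,0\}$ differs from $\tau$ by $O(\delta)$. Theorem~\ref{thm:stability}(v) then yields
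\[
\tau_++\sigma^2\le K\delta^2+o(1)=8c+o(1).
\]
On the other hand, $I$ takes an integer value at $(a,b,\alpha,\beta)$, so \eqref{eq:I} gives
\[
4\tau_+\sigma+\tfrac43\tau_+^3\equiv4N+O(\delta)\pmod1.
\]
By the definition and the uniform continuity of $\Phi$, we have $\tau_++\sigma^2\ge8\Phi(4N)-o(1)$. Hence $c\ge\Phi(4N)-o(1)$.
\end{proof}

\section{The lower-bound construction}\label{sec:lower}

This section proves the following bound. Together with Theorem~\ref{thm:upper} and $F_{\bip}(n)\le F_{\tf}(n)$, it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
We have $F_{\bip}(n)\ge\frac N4+\frac38-\Phi(4N)\delta-o(\delta)$.
\end{theorem}

We start from a complete bipartite core with leaves. To reach a prescribed order we identify pairs of leaves, which leaves the degrees in the core unchanged.

\begin{proposition}\label{prop:graph}
If $(a,b,S,T)$ is admissible for $n$, then there is a bipartite graph $G$ with $n$ vertices, $S+T-ab$ edges and $q(G)\ge Q(a,b,S,T)$.
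\end{proposition}

\begin{proof}
Take $K_{a,b}$ with sides $A$ and $B$. Attach $S-ab$ leaves to the vertices of $A$, one at a time in cyclic order, and attach $T-ab$ leaves to $B$ in the same way. For $1\le i\le\nu$, identify the $(2i-1)$-th and the $2i$-th leaf attached to $A$. These have distinct neighbors because $a\ge2$. The result is a simple bipartite graph with the stated numbers of vertices and edges.

The degrees in $A$ lie between $\lfloor S/a\rfloor$ and $\lceil S/a\rceil$, and those in $B$ lie between $\lfloor T/b\rfloor$ and $\lceil T/b\rceil$. So every vertex outside $A\cup B$ has local average degree at least $Q$. For $x\in A$ we have $\sum_{u\in N_G(x)}(d(u)-1)\ge T-b$, and hence $\navd_G(x)\ge1+(T-b)/\lceil S/a\rceil\ge Q$. The argument for $B$ is symmetric.
\end{proof}

To find a good quadruple we use van der Corput's estimates~\cite[Theorems~5.9 and~5.11]{Titchmarsh}. Let $\varphi$ be a real $C^3$ function on an interval of length $L\ge1$, and let $j$ run over the integers in that interval. Then
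\begin{equation}\label{eq:vdc}
\sum_j e^{2\pi i\varphi(j)}=
\begin{cases}
O_c\bigl(L\mu^{1/2}+\mu^{-1/2}\bigr)&\text{if }0<\mu\le|\varphi''|\le c\mu\text{ throughout},\\
O_c\bigl(L\mu^{1/6}+L^{1/2}\mu^{-1/6}\bigr)&\text{if }0<\mu\le|\varphi'''|\le c\mu\text{ throughout}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:lattice}
Fix $\theta\in\mathbb R$ and $0<\varepsilon<1$, and let $n\to\infty$ along a sequence on which $4N\to\theta$ modulo $1$. For all large $n$ in the sequence, there are a real $p=N+O(\delta^{-1})$ and integers $(a,b,\alpha,\beta)=(2,\frac12,1,2)N+o(N)$ such that $\alpha\ge p+1$, $\beta\ge a$, and
\[
|P_1|,|P_2|,|P_3|\le\varepsilon\delta^{-2},\qquad
a\alpha+b\beta-ab\le2Np-N+(\psi(\theta)+\varepsilon)\delta^{-2}.
\]
\end{proposition}

\begin{proof}
Let $c_0>0$ be a small absolute constant. Fix $\tau_0>0$, $\sigma_0$ and $\eta\in(0,\frac12]$ with
\[
4\tau_0\sigma_0+\tfrac43\tau_0^3=\theta,\qquad \tau_0+\sigma_0^2<\psi(\theta)+\varepsilon/4,\qquad \eta\tau_0\le c_0\varepsilon,
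\]
as follows. If $\theta\ne0$, take the minimizer in \eqref{eq:psi} and a small $\eta$. If $\theta=0$, take $\eta=\frac12$, a small $\tau_0$, and $\sigma_0=-\tau_0^2/3$. Implied constants below may depend on these choices.

Besides $I$, consider the forms
\[
J=4\alpha-4b+\beta,\qquad H=\alpha-b,\qquad W=\alpha+\beta.
\]
If $I,J,H,W$ are integers, then so are $\beta=J-4H$, $\alpha=W-\beta$, $b=\alpha-H$ and $a=I-8H+\beta$. By \eqref{eq:expand}, at $M(p,r)$ we have
\begin{equation}\label{eq:forms}
\begin{aligned}
4N-4-I&=4\tau\sigma+\tfrac43\tau^3+\delta g_1,&\qquad \delta(4N-J)&=\tfrac23\tau^2+\delta g_2,\\
\delta^2(H-N/2)&=\tau/6+\delta g_3,& \delta(W-3N)&=\sigma+\delta g_4,
\end{aligned}
\end{equation}
where $g_1,\dots,g_4$ are fixed analytic functions of $(\tau,\sigma,\delta)$ near $(\tau_0,\sigma_0,0)$.

\begin{claim}\label{clm:equi}
For large $n$ there are $\tau\in[\tau_0/2,2\tau_0]$ and $\sigma$ with $\tau+\sigma^2<\psi(\theta)+\varepsilon/2$ such that, at $M(p,r)$, the values of $I$ and $J$ are integers and those of $H$ and $W$ are within $\eta$ of integers.
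\end{claim}

\begin{proof}
Choose $\theta_n\in4N+\mathbb Z$ with $\theta_n\to\theta$, and consider the system
\[
4N-4-I=\theta_n,\qquad \delta(4N-J)=\xi.
\]
The map $(\tau,\sigma)\mapsto(4\tau\sigma+\frac43\tau^3,\frac23\tau^2)$ has Jacobian $-\frac{16}3\tau_0^2\ne0$ at $(\tau_0,\sigma_0)$. By \eqref{eq:forms} and the implicit function theorem, the system has a solution $(\tau,\sigma)$ that is analytic in $(\xi,\theta_n,\delta)$ near $(\frac23\tau_0^2,\theta,0)$. Fix a short closed interval $U\subset(0,\infty)$ centered at $\frac23\tau_0^2$ such that, for $\xi\in U$ and large $n$, this solution exists and satisfies the required bounds on $\tau$ and $\tau+\sigma^2$. Along it,
\[
H=N/2+\delta^{-2}u_n(\xi),\qquad W=3N+\delta^{-1}v_n(\xi),
\]
where, with convergence in $C^3(U)$,
\[
u_n(\xi)\longrightarrow\sqrt{\xi/24},\qquad v_n(\xi)\longrightarrow\frac{\theta}{\sqrt{24\xi}}-\frac\xi2.
\]

Now put $\xi=\delta(4N-j)$, where $j$ runs over the $\Theta(\delta^{-1})$ consecutive integers for which $\xi\in U$. Then $I$ and $J=j$ are integers. If $\theta=0$, then $\eta=\frac12$ and any $j$ will do.

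Let $\theta\ne0$. Fix integers $(k_1,k_2)\ne(0,0)$, and regard $\varphi=k_1H+k_2W$ as a function of $j$. If $k_1\ne0$, then $\varphi'''=-k_1\delta u_n'''(\xi)+O(\delta^2)$, so $|\varphi'''|=\Theta(\delta)$. If $k_1=0$, then $\varphi''=k_2\delta v_n''(\xi)$, so $|\varphi''|=\Theta(\delta)$. In both cases \eqref{eq:vdc} gives $\sum_je^{2\pi i\varphi(j)}=O(\delta^{-5/6})=o(\delta^{-1})$. By Weyl's criterion, the pairs $(H,W)$ become equidistributed modulo $\mathbb Z^2$ as $n\to\infty$. So a suitable $j$ exists for all large $n$.
\end{proof}

Take the point $M(p,r)$ from the claim, and put $P_4=a\alpha+b\beta-ab-2Np$. At this point $P_1,P_2,P_3=O(1)$ by Proposition~\ref{prop:surface}. By \eqref{eq:M} and $\gamma=(1+r)/3+O(\delta^2)$,
\begin{align*}
ab-a-b&=p^2+p\gamma(1+1/r)-p(r+1/r)+O(1)\\
&=p^2+\tfrac23N(1-r-1/r)+O(\delta^{-1})
=p^2-N+\tau\delta^{-2}+O(\delta^{-1}).
\end{align*}
Since $a\alpha+b\beta-ab=n+ab-a-b+P_3$, we get
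\[
P_4=-N+(\tau+\sigma^2)\delta^{-2}+O(\delta^{-1}).
\]

It remains to round. Add
\begin{equation}\label{eq:move}
\mu_1(-12,3,4,-4,0)+\mu_2(0,1,1,0,1)
\end{equation}
to $(a,b,\alpha,\beta,p)$. This fixes $I$ and $J$, and increases $H$ by $\mu_1$ and $W$ by $\mu_2$. So $a,b,\alpha,\beta$ become integers for suitable $|\mu_1|,|\mu_2|\le\eta$. At the point $N(2,\frac12,1,2,1)$, the gradients of $P_1,\dots,P_4$ are, up to $O(1)$,
\[
N(1,0,2,-1,-2),\quad N(0,2,-1,\tfrac12,-1),\quad N(0,-2,2,\tfrac12,0),\quad N(\tfrac12,0,2,\tfrac12,-2).
\]
Each of these is orthogonal to both vectors in \eqref{eq:move}. By \eqref{eq:expand}, our point differs from $N(2,\frac12,1,2,1)$ by at most $4\tau_0\delta^{-2}+O(\delta^{-1})$ in each coordinate. As the $P_i$ are quadratic, rounding changes each of them by at most $c_1\eta\tau_0\delta^{-2}+O(\delta^{-1})$, where $c_1$ is absolute. For small $c_0$ and large $n$, this is less than $\varepsilon\delta^{-2}/4$, and the displayed bounds in the proposition follow.

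Finally, \eqref{eq:expand} gives $\alpha-p=\frac23\tau\delta^{-2}+O(\delta^{-1})$ and $\beta-a=\frac43\tau\delta^{-2}+O(\delta^{-1})$. Both tend to infinity, since $\tau\ge\tau_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By compactness, it suffices to consider a sequence of $n$ along which $4N$ converges modulo $1$. Choose a representative $\theta$ of the limit with $\psi(\theta)=8\Phi(\theta)$, and fix $0<\varepsilon<1$.

Put $n'=n+\lceil2\varepsilon\delta^{-2}\rceil$. Then $0\le\sqrt{n'}-N\le2\varepsilon\delta$ for large $n$, so Proposition~\ref{prop:lattice} applies to $n'$. With the resulting parameters, let $S=a\alpha$ and $T=b\beta$. We have $T\ge ab$ and $S-ab\sim N^2$. The bound on $P_3$, taken for $n'$, gives
\[
0\le a+b+S+T-2ab-n\le4\varepsilon\delta^{-2}.
\]
Thus $(a,b,S,T)$ is admissible for $n$. The bounds on $P_1$, $P_2$ and $\alpha$ give $Q(a,b,S,T)\ge q_0$, where $q_0=p+1-2\varepsilon\delta$. Moreover,
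\[
S+T-ab\le2Np-N+(\psi(\theta)+6\varepsilon)\delta^{-2}\le q_0\bigl(2N-3+(\psi(\theta)+11\varepsilon)\delta\bigr).
\]
By Proposition~\ref{prop:graph},
\[
F_{\bip}(n)\ge\frac{N^2}{2\bigl(2N-3+(\psi(\theta)+11\varepsilon)\delta\bigr)}
=\frac N4+\frac38-\frac{\psi(\theta)+11\varepsilon}8\,\delta+O(1/N).
\]
Since $\Phi(4N)\to\psi(\theta)/8$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{The exact value}\label{sec:exact}

We now compare an extremal graph with the graph of Proposition~\ref{prop:graph} that corresponds to completing its core.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:graph}, the maximum in the theorem is at most $F_{\bip}(n)\le F_{\tf}(n)$. For the reverse inequality, let $G$ be a triangle-free graph attaining $F_{\tf}(n)$. By Theorem~\ref{thm:lower}, we may apply Theorem~\ref{thm:stability} with $K=N^{3/4}$. We use its notation and refer to its parts (i)--(v). Put
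\[
S=k+\sum_{x\in A}d(x),\qquad T=k+\sum_{y\in B}d(y).
\]
Then $S-ab$ and $T-ab$ count the edges from $C$ to $A$ and to $B$, respectively. Hence
\[
S+T-ab=m+k-e(C).
\]
By (ii), the number $\nu=(S-ab)+(T-ab)-|C|$ lies between $0$ and $w(C)=O(K)$. Since $S-ab\sim N^2$, the quadruple $(a,b,S,T)$ is admissible.

\begin{claim}
We have $Q(a,b,S,T)\ge q+k/\beta$.
\end{claim}

\begin{proof}
By (iii), $S\le a\alpha$ and $T\le b\beta$. Applying $s(v)\ge0$ to the vertices in (iv) gives $w(A)\ge p\beta$ and $w(B)\ge p\alpha$. Therefore
\[
1+\frac{S-a}{\lceil T/b\rceil}\ge1+\frac{p\beta+k}\beta=q+\frac k\beta,\qquad
1+\frac{T-b}{\lceil S/a\rceil}\ge q+\frac k\alpha\ge q+\frac k\beta.
\]
Note that $k/\beta=o(1)$. By (i) and (iii), $\lfloor T/b\rfloor\ge\beta-1>q+1$ and $\lfloor S/a\rfloor\ge\alpha-1$. If $k\ge1$, then (iii) gives $\alpha\ge q+\frac32$, so $\lfloor S/a\rfloor\ge q+\frac12$. If $k=0$, then $\lfloor S/a\rfloor\ge\min_{x\in A}d(x)\ge q$.
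\end{proof}

Let $y\in B$ be a vertex as in (iv). Its neighborhood is independent, so
\begin{equation}\label{eq:qbeta}
q\beta\le\sum_{u\in N_G(y)}d(u)\le m.
\end{equation}
If $k\ge1$, then $t\ge\frac32$, and (v) gives $\beta>a$. In that case another vertex of $B$ carries a leaf. The edge to this leaf does not meet $N_G(y)$, so $q\beta<m$. Combining these facts,
\[
\frac{Q(a,b,S,T)}{S+T-ab}\ge\frac{q+k/\beta}{m+k-e(C)}\ge\frac{q+k/\beta}{m+k}\ge\frac qm,
\]
and one of the inequalities is strict unless $k=e(C)=0$.

This proves the formula. As $G$ is extremal, it also shows that $k=e(C)=0$. So $A\cup B$ induces $K_{a,b}$ and $C$ is independent. No vertex of $C$ has neighbors in both $A$ and $B$, since $G$ is triangle-free. Hence $G$ is bipartite.
\end{proof}

For some orders the maximum has a closed form.

\begin{corollary}\label{cor:closed}
If $D$ is a sufficiently large even integer and $n=D^2+2D-1$, then
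\[
F_{\bip}(n)=F_{\tf}(n)=\frac{n}{4D-2}.
\]
\end{corollary}

\begin{proof}
The quadruple with $a=2D-1$, $b=D/2$, $S=aD$ and $T=ab$ is admissible and has $Q=D$. It gives the ratio $n/(4D-2)$, which is $\frac N4+\frac38+O(1/N)$ because $N=D+1+O(1/D)$.

Suppose that an extremal graph has a larger ratio, so that $m<(2D-1)q$. Theorem~\ref{thm:stability} applies with $K=O(1)$. Thus $t=O(1)$ and $q=D+\xi$ with $\xi=O(1)$. By \eqref{eq:qbeta}, $\beta\le2D-2$. By Proposition~\ref{prop:surface},
\[
\alpha+\beta=n/p+2p-2+o(1)=3D-1+\xi+o(1),
\]
and so $t=2D-1-\beta+o(1)\ge1-o(1)$. Proposition~\ref{prop:sos} and Theorem~\ref{thm:stability}(v) give
\[
0>m-(2D-1)q\ge\xi^2-4+\Lambda-o(1)\ge\xi^2+\tfrac32(t-1)-o(1).
\]
Hence $\xi=o(1)$ and $t=1+o(1)$, which forces $\alpha=D+1$ and $\beta=2D-2$. Now $P_2=O(1)$ yields $b=(D^2-1)/(2D-3)+o(1)=\frac D2+\frac34+o(1)$. This is impossible, as $b$ is an integer.
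\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that $F_{\bip}(n)$ has no third asymptotic term with a constant coefficient. The deviation from $\frac14\sqrt n+\frac38$ has order $n^{-1/6}$ whenever $4\sqrt n$ stays away from the integers, while it is $O(n^{-1/2})$ for the orders in Corollary~\ref{cor:closed}. We have not computed the threshold on $n$ in Theorem~\ref{thm:exact}, and we make no claim about small orders.

Triangle-freeness cannot be dropped, since the leading term for unrestricted graphs is $\frac14\sqrt{2n}$ by~\cite{BEHST}. It would be interesting to know whether the bounded error term in that problem also oscillates.

\end{document}
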